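\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Classification Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}

\title[Tuples of lattice polytopes of mixed volume at most four]{Classification of tuples of lattice polytopes of mixed volume at most four in arbitrary dimension}
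\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the irreducible spanning tuples of lattice polytopes of normalized mixed volume $m\le 4$ in every dimension, using one explicit operation that reverses elimination by Cramer's rule. For $m=2$ all tuples arise from a segment, and for $m=3$ from a segment and three further polytopes. For $m=4$ they arise from unmixed tuples, from tuples defined by a count of lattice points, and from a less explicit family defined by a mixed fiber polytope. For full-dimensional polytopes we list all maximal tuples with $m\le 4$. This extends the computer classification of Averkov, Borger and Soprunov from dimension three to all dimensions. No computer is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and previous results}

Questions about sparse polynomial systems often turn into questions about lattice polytopes. The link is the Bernstein--Khovanskii--Kouchnirenko theorem.

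\begin{thm}[\cite{Ber}]\label{T:BKK}
A generic system $f_1=\dots=f_d=0$ with Newton polytopes $P=(P_1,\dots,P_d)$ has exactly $V(P)$ solutions in the torus $(\C^*)^d$, where $V$ is the normalized mixed volume. No system supported in these polytopes has more isolated solutions.
\end{thm}

Esterov and Gusev \cite{EG15,EG16} raised the inverse question.

\begin{prob}\label{prob}
Find all tuples $P$ of $d$ lattice polytopes in $\R^d$ with $V(P)=m$.
\end{prob}

The range $m\le4$ is distinguished because it governs solvability by radicals \cite{Est}.

Tuples are \emph{equivalent} if they differ by a permutation, separate lattice translations and a common unimodular map. Containment of tuples is meant componentwise and up to equivalence. A tuple is \emph{maximal} if every enlargement increases its mixed volume, and \emph{unmixed} if all its polytopes are equal. A tuple with $V(P)>0$ is \emph{irreducible} if any $k$ of its polytopes, $0<k<d$, have a Minkowski sum of dimension greater than $k$. It is \emph{spanning} if the differences of points within the sets $A_i=P_i\cap\Z^d$ generate $\Z^d$.

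It suffices to solve Problem~\ref{prob} for irreducible spanning tuples. Indeed, the mixed volume of a reducible tuple factors (Section~\ref{S:mv}), and passing to the spanned sublattice divides the mixed volume by the index. The following cases have been classified.
\begin{itemize}
\item The case $m=1$, by Esterov and Gusev \cite{EG15}.
\item Unmixed tuples with $m\le4$, by Esterov and Gusev \cite{EG16} and Hibi and Tsuchiya \cite{HT}.
\item The case $d=2$, for $m\le4$ in \cite{EG16} and for $m\le10$ in \cite{ABS}.
\item The case $d=3$, $m\le4$, by a computer enumeration of Averkov, Borger and Soprunov \cite[Theorems 1.5, 1.7 and 1.8]{ABS}. The list for $m=2$ had been announced in \cite{EG15}.
\end{itemize}
According to \cite{ABS20}, Esterov and Gusev have also conjectured a structure theorem for $m=2$.

\subsection{Our contribution}

We remove the restriction on the dimension. There are then infinitely many maximal tuples, and we generate them by the following operation.

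\begin{defn}\label{D:ext}
Let $Q=(Q_1,\dots,Q_n)$ be a tuple in $\R^n$ and let $k\ge1$. Take a matrix $(g_{ls})$, with $1\le l\le k$ and $0\le s\le k$, of generic Laurent polynomials in $n$ variables with prescribed, possibly empty, supports. Let $\mu_s$ be the signed maximal minor omitting column $s$. Assume that all $\mu_s$ are non-zero, and let $D_s$ be the Newton polytope of $\mu_s$. Let $E_l\subset\R^{n+k}$ be the Newton polytope of $g_{l0}+g_{l1}y_1+\dots+g_{lk}y_k$. For integers $r_1,\dots,r_n\ge0$ put
\[
\widetilde Q_i=\conv\Big\{(a,b_1,\dots,b_k): a\in\Z^n,\ b_0,\dots,b_k\in\Z_{\ge0},\ \sum_{s=0}^k b_s=r_i,\ a+\sum_{s=0}^k b_sD_s\subseteq Q_i\Big\}.
\]
If these are non-empty, we call $(\widetilde Q_1,\dots,\widetilde Q_n,E_1,\dots,E_k)$ a \emph{linear extension} of $Q$. A tuple \emph{descends from} $Q$ if it is contained in a tuple obtained from $Q$ by a finite, possibly empty, sequence of linear extensions and equivalences.
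\end{defn}

No cancellation occurs in the minors, so each $D_s$ is the convex hull of a union of Minkowski sums of supports. Linear extension is monotone in $Q$, so descent is transitive.

\begin{ex}
Let $P_i=[0,e_i]+[0,e_{i+1}]$, with indices modulo $d\ge2$. The equation $f_{d-1}=0$ expresses $x_d$ as a fractional linear function of $x_{d-1}$. Thus this cycle of $d$ squares is a linear extension of the cycle of $d-1$ squares or, when $d=2$, of the segment $[0,2]$.
\end{ex}

\begin{thm}[Mixed volume two and three]\label{T:23}
Let $P$ be an irreducible spanning tuple in any dimension.
\begin{enumerate}
\item If $V(P)=2$, then $P$ descends from the segment $[0,2]$.
\item If $V(P)=3$, then $P$ descends from the segment $[0,3]$ or from the unmixed tuple given by one of the polytopes
\begin{gather*}
\conv(e_1,e_2,-e_1-e_2),\qquad \conv(0,e_1,e_2,e_3,e_1+e_2-2e_3),\\
\conv(0,e_1,e_2,e_3,e_4,e_1+e_2-e_3-e_4).
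\end{gather*}
\end{enumerate}
Conversely, the descendants in (1) and (2) have mixed volume at most $2$ and $3$, respectively.
\end{thm}

For $m=4$ a new construction appears, in which the solutions are common points of plane conics.

\begin{defn}\label{D:grid}
Let $H\subset\Z^d$ be finite. A \emph{grid} in $H$ is a pair of affinely independent sets $X,Y\subset\Z^d$, each with at least two points, such that $X+Y\subseteq H$. It is \emph{symmetric} if $Y$ is a translate of $X$. Its \emph{weight} is $\binom{|X|+1}{2}-3$ if it is symmetric and $|X||Y|-4$ otherwise.

An irreducible spanning tuple $P$ is a \emph{grid tuple} if there are a set $H$ and a collection of grids in $H$ with the following properties.
\begin{itemize}
\item[(G1)] Up to translations, the list $A_1,\dots,A_d$ consists of $t\ge0$ copies of $H$, of $|X|-2$ copies of $X$ for each grid, and of $|Y|-2$ copies of $Y$ for each non-symmetric grid.
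\item[(G2)] $|H|\le 3+t+(\text{sum of the weights of the grids})$.
\item[(G3)] The affine dependencies of $H$ are spanned by those of the form $a+b=a'+b'$.
\end{itemize}
\end{defn}

\begin{ex}
Let $u_s,v_s,w_s$, $1\le s\le4$, be a basis of $\Z^{12}$. Let $X,Y,X',Y'$ consist of the origin and the four vectors $u_s$, $v_s$, $w_s$ and $u_s+v_s-w_s$, respectively. The grids $X+Y$ and $X'+Y'$ have weight $21$ and share five points, so their union has $45=3+21+21$ points. Three copies of each of the four simplices form a grid tuple in dimension $12$. The system describes the intersection of two quadric surfaces in $\PP^4$.
\end{ex}

\begin{thm}[Mixed volume four]\label{T:4}
Every irreducible spanning tuple of mixed volume $4$, in any dimension, descends from one of the following:
\begin{itemize}
\item[(a)] an unmixed tuple given by a polytope of volume $4$;
\item[(b)] a grid tuple;
\item[(c)] a tuple obtained from a grid tuple with $t=1$, lying in a rational subspace $L$ of codimension $k\ge1$, by replacing $\conv H$ with $k+1$ lattice polytopes whose mixed fiber polytope in $L$ is contained in $\conv H$.
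\end{itemize}
Conversely, all descendants of these tuples have mixed volume at most $4$.
\end{thm}

The polytopes in (a) are listed in \cite{EG16,HT}, and mixed fiber polytopes are recalled in Section~\ref{S:mv}. Theorem~\ref{T:4} falls short of a list in two respects. We do not enumerate the solutions of (G1)--(G3). In (c), the new polytopes are specified only through their mixed fiber polytope, and we do not know whether this family can be omitted. For full-dimensional polytopes we do obtain a list.

Let $\Delta_d$ be the standard simplex. For $h=(h_0,\dots,h_{d-1})\in\Z_{\ge0}^d$ consider the Lawrence prism \cite{BN}
\[
\Lambda_h=\Big\{(a,b_1,\dots,b_{d-1})\in\R\times\Delta_{d-1}: 0\le a\le \sum_{s=0}^{d-1}h_sb_s\Big\},\qquad b_0=1-b_1-\dots-b_{d-1}.
\]

\begin{thm}[Full-dimensional polytopes]\label{T:full}
Let $d\ge3$ and $m\le4$. Up to equivalence, the maximal tuples of $d$-dimensional lattice polytopes of mixed volume $m$ are exactly the following.
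\begin{itemize}
\item[(0)] The unmixed tuples $(Q,\dots,Q)$ with $\Vol(Q)=m$.
\item[(1)] For $m\ge2$, the tuple $(\Delta_d,\dots,\Delta_d,m\Delta_d)$. For $m=4$, also $(\Delta_d,\dots,\Delta_d,2\Delta_d,2\Delta_d)$ and the tuples $(Q,\dots,Q,2Q)$ with $\Vol(Q)=2$.
\item[(2)] The tuples $P_i=\Lambda_h+[0,\alpha_ie_1]$, where $(h;\alpha)$, with zero entries omitted, is one of
\begin{align*}
m=3:\quad&(1;1,1),\ (2;1),\ (1,1;1),\\
m=4:\quad&(1;2,1),\ (2;1,1),\ (1,1;1,1),\ (1,1;2),\ (3;1),\ (2,1;1),\ (1,1,1;1),
\end{align*}
or, for $m=4$ and $d\ge4$, the pair $(1;1,1,1)$.
\item[(3)] For $m=4$, the tuple $(S,\dots,S,S+[0,e_1+e_3])$, where
\[
S=\conv(0,e_1,e_2,e_1+e_2+2e_3,e_4,\dots,e_d).
\]
\end{itemize}
If $v_d(m)$ counts the $d$-dimensional lattice polytopes of volume $m$ up to equivalence, then the number $N'_d(m)$ of these tuples is as follows.
\begin{center}\upshape
\begin{tabular}{|c|c|c|c|c|c|}
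\hline
$m$&$1$&$2$&$3$&$4$ $(d=3)$&$4$ $(d\ge4)$\\ \hline
$N'_d(m)$&$1$&$v_d(2)+1$&$v_d(3)+4$&$v_3(4)+v_3(2)+10$&$v_d(4)+v_d(2)+11$\\ \hline
\end{tabular}
\end{center}
\end{thm}

Since $v_3(m)=1,3,6,17$, this recovers the values $N_3'(m)=1,4,10,30$ found by computer in \cite{ABS}.

The proofs study the curves obtained by deleting one equation, which have genus at most three. We use toric adjunction and the Koszul complex in the manner of Khovanskii \cite{Kho78} and Batyrev and Borisov \cite{BB}. The description of four solutions by two conics is modelled on the theory of quadruple covers of Casnati and Ekedahl \cite{CE}. The use of mixed fiber polytopes follows \cite{EG15}.

\section{Basic notions and background results}

\subsection{Notation}
We write $[d]=\{1,\dots,d\}$, $T=(\C^*)^d$ and $P_I=\sum_{i\in I}P_i$. For $B\subseteq\Z^d$, let $\C^B$ be the space of Laurent polynomials supported in $B$. For a rational subspace $L$, let $T_L$ be the quotient torus with character lattice $L\cap\Z^d$. Coefficients are \emph{generic} if they avoid a suitable countable union of proper subvarieties. Throughout, $f_i\in\C^{A_i}$ is generic and $\Gamma\subset T$ is the solution set. All solutions are simple.

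A non-empty set $I\subset[d]$ is \emph{tight} if $\dim P_I=|I|+1$. It is \emph{critical} if, in addition, $|I|\le d-2$ and $P_I$ has a lattice point in its relative interior.

\subsection{Mixed volumes}\label{S:mv}
If $k$ polytopes of a tuple lie in a $k$-dimensional rational subspace $L$, then $V(P)$ is their mixed volume times the mixed volume of the projections of the others along $L$ \cite[Theorem~5.3.1]{Sch}. We call this the product formula. For fixed $d$ and $m$ there are finitely many irreducible tuples \cite{Est}, so each is contained in a maximal one of the same mixed volume.

\begin{thm}[\cite{EG15}]\label{T:EG}
An irreducible tuple of mixed volume $1$ is contained in $(\Delta_d,\dots,\Delta_d)$.
\end{thm}

Let $L$ have codimension $k$ and let $B_0,\dots,B_k$ be lattice polytopes. Their \emph{mixed fiber polytope} is the lattice polytope $F\subset L$, unique up to translation, such that
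\begin{equation}\label{E:fiber}
V(F,R_1,\dots,R_{d-k-1})=V(B_0,\dots,B_k,R_1,\dots,R_{d-k-1})
\end{equation}
for all polytopes $R_i\subset L$. It is the Newton polytope of the equation of the projection to $T_L$, taken with multiplicities, of the generic complete intersection given by $B_0,\dots,B_k$ \cite{EK}.

We use this when $P$ is irreducible, $I$ is tight, $L$ is the linear space parallel to $P_I$, and the $B_l$ are the remaining polytopes. Then the $P_i$, $i\in I$, together with $F$ form an irreducible tuple \cite[Section~3]{EG15}. Moreover, the linear space parallel to $F$ is $U\cap L$, where $U$ is the linear space parallel to $P_{[d]\setminus I}$ \cite[Section~2]{EK}.

\subsection{The curves of a tuple}
We use the following theorem of Khovanskii \cite{Kho16}. If every non-empty subfamily of a family of polytopes has a sum of dimension greater than its cardinality, then the corresponding generic complete intersection in the torus is irreducible.

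Let $P$ be irreducible and $d\ge2$. For a tight set $I$, with $L$ parallel to $P_I$, the $f_i$ with $i\in I$ thus define an irreducible curve in $T_L$. We denote its smooth completion by $C^I$. Put $C_j=C^{[d]\setminus\{j\}}$ and let $g_j$ be its genus.

Let $\cX$ be a smooth projective toric variety whose fan refines the normal fans of all polytopes in question. Let $K$ be its canonical class and $\cL_i$ the divisor class of $P_i$. The curve $C_j$ is a complete intersection in $\cX$ and is transversal to the orbits \cite{Kho78}. Let $\cR_j$ be the set of primitive ray generators $u$ whose divisors meet $C_j$, and let $w_u$ be the number of intersection points. Up to the sign of $u$, the weights $w_u$ form the mixed area measure of the polytopes other than $P_j$. The set $\cR_j$ positively spans $\R^d$ \cite[Proposition~2.5]{ABS}.

At the points belonging to $u$, the monomial $x^a$ has order $\langle u,a\rangle$. Hence the monomials of a finite set $B$ define a base point free linear system on $C_j$ of degree
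\[
\deg_jB=-\sum_{u\in\cR_j}w_u\min_{a\in B}\langle u,a\rangle .
\]
This number is the mixed volume of $P$ with $P_j$ replaced by $\conv B$.

The next lemma is the usual dimension count for double transitivity; compare \cite{Est}.

\begin{lem}\label{L:sep}
Let $A_1,\dots,A_d$ be finite sets whose convex hulls form an irreducible tuple and whose differences generate $\Z^d$. Then every monomial $x^v$ with $v\ne0$ is injective on $\Gamma$.
\end{lem}

\begin{proof}
Let $N=\sum|A_i|$. Consider triples $(f,x,\tau)$ such that $x$ and $\tau x$ solve the system $f$, where $\tau\ne1$ and $\tau^v=1$. Let $I$ be the set of $i$ for which $a\mapsto\tau^a$ is constant on $A_i$. Then $I\neq[d]$. For fixed $I$, the element $\tau$ ranges over a set of dimension at most $d-|I|-1$. This follows from irreducibility if $I\neq\emptyset$, and from $\tau^v=1$ otherwise. The two points impose $2d-|I|$ independent linear conditions on $f$. So the triples form a set of dimension at most $N-1$, and a generic $f$ does not occur.
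\end{proof}

If $P$ is irreducible and spanning with $V(P)=m$, it follows that $A_j$ maps $C_j$ birationally onto a curve of degree $m$. Therefore
\begin{equation}\label{E:genus}
g_j\le (m-1)(m-2)/2.
\end{equation}

\subsection{Adjunction}
Let $H(P)$ and $G_j$ be the sets of interior lattice points of $P_{[d]}$ and $P_{[d]\setminus\{j\}}$. Note that $A_j+G_j\subseteq H(P)$. By adjunction, the monomials of $H(P)$ and $G_j$ restrict to sections of $K_{C_j}+\cL_j$ and $K_{C_j}$.

\begin{lem}\label{L:adj}
Let $P$ be irreducible and $d\ge2$.
\begin{itemize}
\item[(a)] The map $\C^{H(P)}\to H^0(C_j,K_{C_j}+\cL_j)$ is onto.
\item[(b)] If every critical set contains $j$, the map $\C^{G_j}\to H^0(C_j,K_{C_j})$ is onto.
\item[(c)] If there is no critical set, the polynomials in $\C^{H(P)}$ vanishing on $\Gamma$ form the space $\sum_if_i\C^{G_i}$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\cL_I=\sum_{i\in I}\cL_i$. By \cite[Theorem~9.2.7]{CLS} and Serre duality, $H^q(\cX,K+\cL_I)$ vanishes unless $q=d-\dim P_I$ and $P_I$ has a relative interior lattice point.

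Given a resolution $F_\bullet$ of a sheaf $G$, the map $H^0(F_0)\to H^0(G)$ is onto if $H^s(F_s)=0$ for $s\ge1$. Its kernel is the image of $H^0(F_1)$ if $H^{s-1}(F_s)=0$ for $s\ge2$. We apply this to the twisted Koszul resolutions of $C_j$ and $\Gamma$.

In (a), $F_s$ is a sum of line bundles $K+\cL_I$ with $j\in I$ and $|I|=d-s$. An obstruction would need $\dim P_I=|I|$, which irreducibility excludes. In (b) we have $j\notin I$ and $|I|=d-1-s$, and in (c) we have $|I|=d-s$ with $s\ge2$. In both cases an obstruction needs $I$ to be critical.
\end{proof}

\section{Linear extensions and maximal tuples}

\begin{prop}\label{P:ext}
If $P$ is a linear extension of $Q$, then $V(P)\le V(Q)$.
\end{prop}

\begin{proof}
The pairs consisting of a system and one of its solutions $(x,y)$ form a vector bundle over the torus. Its total space has the same dimension as the space of systems. The function $\mu_0(x)$ does not vanish identically on it: choose $x$ and the $g_{ls}$ generically, and put $y_s=\mu_s(x)/\mu_0(x)$. Hence $\mu_0(x)\ne0$ at every solution of a generic system.

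Near each solution, the last $k$ equations are therefore equivalent to $y_s=\mu_s/\mu_0$. Substitute this into the $i$-th equation and multiply by $\mu_0^{r_i}$. The result is supported in $Q_i$, and the new system has at least $V(P)$ isolated solutions. Now apply Theorem~\ref{T:BKK}.
\end{proof}

We call $P$ \emph{eliminable} if it is contained in a linear extension of a tuple with the same mixed volume. We call it \emph{basic} if it is irreducible, spanning, maximal and not eliminable.

\begin{prop}\label{P:basic}
Every irreducible spanning tuple of mixed volume $m\ge2$ descends from a basic tuple of mixed volume $m$.
\end{prop}

\begin{proof}
We use induction on $d$. We may assume that $P$ is maximal and eliminable, so that it is a linear extension of some $Q$ with $V(Q)=m$. By Lemma~\ref{L:sep} and the previous proof, some system supported in $Q$ has $m$ isolated solutions on which every non-constant monomial is injective. Isolated solutions persist under perturbation, so the generic system for $Q$ has the same property.

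Choose a minimal non-empty $I$ with $\dim Q_I=|I|$. The subtuple $Q'$ indexed by $I$ is irreducible in its span. The solutions for $Q$ project injectively to those for $Q'$. So $V(Q')=m$, and the projections of the other polytopes have mixed volume $1$.

The tuple $Q'$ is spanning. Otherwise a non-trivial torus element of finite order $e$ would permute its solutions, and $e$-th powers of monomials would not be injective on them. Finally, repeated use of Theorem~\ref{T:EG} and the product formula shows that $Q$ descends from $Q'$ by extensions with all $r_i=0$. Apply the induction hypothesis to $Q'$.
\end{proof}

\begin{lem}\label{L:elim}
Let $P$ be irreducible, $j\in[d]$, and let $I$ be a proper, possibly empty, subset of $[d]\setminus\{j\}$. Let $L$ be a rational subspace of dimension $|I|+1$ containing translates of the $P_i$, $i\in I$. If the monomials with exponents in $L$ generate the function field of $C_j$, then $P$ is eliminable.
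\end{lem}

\begin{proof}
Let $C'\subseteq T_L$ be the curve defined by the $f_i$, $i\in I$. Project the $k=d-1-|I|$ polytopes with indices outside $I\cup\{j\}$ along $L$. Their mixed volume is the degree of $C_j\dashrightarrow C'$, so it is $1$. If the projected tuple is reducible, we can enlarge $I$ and $L$ while keeping the hypotheses. So assume that it is irreducible. By Theorem~\ref{T:EG}, these $k$ equations take the form $g_{l0}+g_{l1}y_1+\dots+g_{lk}y_k=0$, with the $g_{ls}$ Laurent polynomials on $T_L$.

No column of $(g_{ls})$ is zero, and any $k'$ rows, $0<k'<k$, have non-zero entries in at least $k'+2$ columns. So every maximal square submatrix is fully indecomposable. By a theorem of Frobenius \cite[Chapter~9]{BR}, the minors $\mu_s$ are irreducible polynomials in the non-zero entries. They are pairwise non-proportional, since they involve different columns. At a fixed point of $C'$, two of them therefore vanish only for a set of coefficients of codimension at least two. So no two minors have a common zero on $C'$.

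Write the points of $A_j$ as $(a,b_1,\dots,b_k)$ and put $b_0=r-b_1-\dots-b_k$. Translate $A_j$ and choose $r$ so that each $b_s$ has minimum $0$ on $A_j$. Let $Q_j$ be the convex hull of the polytopes $a+\sum b_sD_s$, taken over $A_j$, and let $Q_i=P_i$ for $i\in I$. Then $P$ is contained in a linear extension of $Q$. Since $y_s=\mu_s/\mu_0$ on $C_j$,
\[
V(P)=-\sum_{p\in C_j}\ \min_{(a,b)\in A_j}\ord_p\big(x^a\mu_0^{b_0}\cdots\mu_k^{b_k}\big).
\]
The points of $C'$ contribute zero, because at most one minor vanishes at each. At any other point, $\ord_p\mu_s$ is the least order of a monomial in $D_s$. Indeed, distinct terms of $\mu_s$ carry distinct products of generic coefficients, on which $C'$ does not depend. Hence the sum is the degree of $Q_j$ on the completion of $C'$, which is $V(Q)$.
\end{proof}

For $i=j$ the next lemma is \cite[Proposition~3.3]{ABS}. We need it for all pairs $i,j$.

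\begin{lem}\label{L:closed}
Let $P$ be irreducible and maximal, and $d\ge2$. For all $i,j\in[d]$,
\[
A_i=\big\{a\in\Z^d:\langle u,a\rangle\ge\min\nolimits_{P_i}\langle u,\cdot\rangle\ \text{ for all }u\in\cR_j\big\}.
\]
In particular, if $x^a$ agrees on $C_j$ with an element of $\C^{A_i}$, then $a\in A_i$.
\end{lem}

\begin{proof}
Fix $j$, denote the right-hand sides by $A_i'$, and let $P'$ be the tuple of their convex hulls. Let $\mathcal U\subseteq\cX$ be the union of $T$ and the orbits of the rays in $\cR_j$. The compact curve $C_j\subset\mathcal U$ is cut out transversally by the sections $f_i$, $i\ne j$. A generic $f_i'\in\C^{A_i'}$ is also a section of $\cL_i$ over $\mathcal U$.

For small generic $\varepsilon$, the zero set of the $f_i+\varepsilon f_i'$, $i\neq j$, thus has a compact component near $C_j$. It meets the orbit of each $u\in\cR_j$ transversally in $w_u$ points. Since $P'$ is irreducible, Khovanskii's theorem shows that this component is the whole $j$-th curve of $P'$. Therefore $V(P')=\deg_jA_j'=V(P)$, and maximality gives $P'=P$.
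\end{proof}

\section{The classification for mixed volume two and three}

The results of Sections \ref{S:g0} and \ref{S:g1} do not need an upper bound on the mixed volume.

\subsection{Tuples with a rational curve}\label{S:g0}

\begin{prop}\label{P:rational}
Let $P$ be irreducible and maximal, with $d\ge2$ and $g_d=0$. Then one of the following holds.
\begin{itemize}
\item[(i)] The hypotheses of Lemma~\ref{L:elim} hold for $j=d$ and some $I$ and $L$.
\item[(ii)] Each $A_i$ is the set of all monomials of some degree $k_i$ in $d+1$ variables of positive integer weights $\omega_1\ge\dots\ge\omega_{d-1}=\omega_d=\omega_{d+1}=1$. Moreover $V(P)=2k_d$ and, after ordering $k_1\ge\dots\ge k_{d-1}$,
\[
k_s\ge\omega_s\quad(s<d),\qquad \sum_{s<d}(k_s-\omega_s)=1.
\]
\end{itemize}
\end{prop}

\begin{proof}
Assume that (i) fails. Let $\Cl$ be the quotient of $\Z^{\cR_d}$ by the vectors $(\langle u,a\rangle)_u$, $a\in\Z^d$. Its generators $\delta_u$ give divisors of degree $w_u$ on $C_d\cong\PP^1$. A finite set $B$ has the class $[B]=-\sum_u\min_B\langle u,\cdot\rangle\,\delta_u$. The class
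\[
\kappa=\sum_u\delta_u-\sum_{i<d}[A_i]
\]
gives $-K_{C_d}$, so it has degree $2$.

Call $B$ \emph{good} if its monomials map $C_d$ birationally. Then $(P_1,\dots,P_{d-1},\conv B)$ is irreducible, since otherwise (i) holds. In particular $\dim\conv B\ge2$. Also $\deg_dB\ge2$, since a set of degree one contains a good set with two points.

Let $B'$ be the set of interior lattice points of $P_{[d-1]}+\conv B$. By Lemma~\ref{L:adj}(a), it spans the complete linear system of $[B]-\kappa$. This system has no base points, so $[B']=[B]-\kappa$. If $\deg_dB>2$, then $B'$ is good. If $\deg_dB=2$, then $B'$ is a point and $[B]=\kappa$. By induction, the class of every good set is a multiple of $\kappa$, and $\kappa$ is the class of a good set.

Every divisor on $\cX$ is a difference of very ample ones, so $\Cl=\Z\kappa$. Hence $|\cR_d|=d+1$ and $\delta_u=\omega_u\kappa$ with $\omega_u>0$. Write $[A_i]=k_i\kappa$, and assign to $a\in A_i$ the exponent vector $(\langle u,a\rangle-\min_{P_i}\langle u,\cdot\rangle)_u$. By Lemma~\ref{L:closed}, this identifies $A_i$ with all monomials of degree $k_i$. A good set of class $\kappa$ has at least three points, so at least three weights equal $1$.

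The definition of $\kappa$ gives $\sum_{s<d}k_s=\sum_s\omega_s-1$, which is the stated equality. If $k_s<\omega_s$ for some $s<d$, then the $d-s$ polytopes $P_s,\dots,P_{d-1}$ involve at most $d+1-s$ variables. Their sum then has dimension at most $d-s$, contradicting irreducibility.
\end{proof}

\begin{cor}\label{C:rational}
A basic tuple with $d\ge2$ and some $g_j=0$ is $(2\Delta_2,k\Delta_2)$ with $k\ge2$.
\end{cor}

\begin{proof}
We may take $j=d$, and then (ii) holds. Suppose that some $k_i$, $i\in[d]$, equals a weight $\omega_u$. Choose coordinates in which $u$ is the last coordinate function, and translate each $P_l$ so that $u$ has minimum $0$ on it. Let $F_l$ be the face of $P_l$ where $u=0$. We may assume $P_i=\conv(F_i\cup\{e_d\})$.

Substituting a monomial of $F_i$ for the variable $u$ preserves degrees. So $(a,b)\in A_l$ implies $a+bF_i\subseteq F_l$. Thus $P$ is contained in a linear extension of $F=(F_l)_{l\ne i}$ with $k=1$. Monotonicity and the product formula give $V(P)\ge V(F)$, so $P$ is eliminable, a contradiction.

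Hence no degree equals a weight. By (ii), this forces $d=2$, $k_1=2$ and $k_2\ge2$.
\end{proof}

\subsection{Tuples with an elliptic curve}\label{S:g1}

\begin{lem}\label{L:H}
Let $P$ be irreducible and maximal. If $g_j=1$ and every critical set contains $j$, then $A_j$ is a translate of $H(P)$ and $|G_j|=1$.
\end{lem}

\begin{proof}
By Lemma~\ref{L:adj}(b), $G_j\ne\emptyset$, so $H(P)$ contains a translate of $A_j$. Moreover $\deg_jH(P)\le\deg(K_{C_j}+\cL_j)=V(P)$. Maximality gives the first claim, and $A_j+G_j\subseteq H(P)$ gives the second.
\end{proof}

\begin{lem}\label{L:critical}
Let $P$ be basic with $V(P)\ge3$, and let $I$ be critical. Then $g_i\ge2g(C^I)\ge2$ for $i\notin I$. Moreover, no $g_j$ equals $1$.
\end{lem}

\begin{proof}
A relative interior lattice point of $P_I$ gives a non-zero holomorphic form on $C^I$, so $g(C^I)\ge1$. Let $i\notin I$. By Lemma~\ref{L:elim}, the map $C_i\to C^I$ has degree at least two. By the Hurwitz formula, the first claim follows once we show that it is ramified.

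Suppose it is not. Put $M=[d]\setminus(I\cup\{i\})$ and take two independent generic choices of the $f_l$, $l\in M$, close to each other. Unramified covers of a fixed curve are locally constant in families, so the two covers are isomorphic. Their fiber product over $C^I$ is then reducible.

On the other hand, let $L$ be parallel to $P_I$. A dense open part of this fiber product is the generic complete intersection in $T\times_{T_L}T$ given by $I$ and two copies of $M$. Consider a subfamily given by $I'\subseteq I$ and $M_1,M_2\subseteq M$. By symmetry we may assume $I'\cup M_1\ne\emptyset$. Its sum has dimension at least
\[
\dim P_{I'\cup M_1}+(\dim P_{I\cup M_2}-\dim P_I)\ge|I'|+|M_1|+1+|M_2|.
\]
So the fiber product is irreducible by Khovanskii's theorem, a contradiction.

Now suppose $g_j=1$. By the first claim, every critical set contains $j$. By Lemma~\ref{L:H}, a translate of $H(P)$ lies in $L$. But $H(P)$ embeds $C_i$ by Lemma~\ref{L:adj}(a), because $\deg\cL_i\ge3$. Then Lemma~\ref{L:elim} makes $P$ eliminable, a contradiction.
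\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:23}]
The converse is Proposition~\ref{P:ext}. By Proposition~\ref{P:basic}, it remains to find the basic tuples with $m\in\{2,3\}$. For $d=1$ we get $[0,m]$. Let $d\ge2$. By Corollary~\ref{C:rational} and \eqref{E:genus}, we have $m=3$ and all $g_j=1$. By Lemmas \ref{L:critical} and \ref{L:H}, there is no critical set and all $A_j$ are translates of $H=H(P)$.

By Lemma~\ref{L:adj}(a), $\C^H$ restricts to a two-dimensional space on $\Gamma$. So $|H|=d+2$ by Lemma~\ref{L:adj}(c). The toric variety of $H$ is therefore a hypersurface, given by an irreducible cubic binomial. Every variable occurs in it, since the unmixed tuple of a lattice pyramid is a linear extension of the unmixed tuple of its base. One of the two monomials is squarefree, since otherwise the generic plane section is singular and hence rational. This leaves
\[
z_0z_1z_2=z_3^3,\qquad z_0z_1z_2=z_3^2z_4,\qquad z_0z_1z_2=z_3z_4z_5,
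\]
which give the three polytopes in the statement.
\end{proof}

\section{Extension to mixed volume four}

\subsection{The mixed volume of a grid tuple}

\begin{prop}\label{P:gridbound}
A grid tuple has mixed volume at most $4$.
\end{prop}

\begin{proof}
Assume $|\Gamma|\ge2$, and translate the equations so that their supports are the sets in (G1). We form the following elements of $\C^H$:
\begin{itemize}
\item the $t$ equations with support $H$;
\item for each equation belonging to one side of a grid, its products with two monomials of the other side;
\item for each grid, the products of an equation on $X$ with an equation on $Y$. In a symmetric grid the equations on $Y$ are the translates of those on $X$, and we take unordered pairs.
\end{itemize}
The number of elements coming from a grid is its weight.

These elements are linearly independent. A relation among them has the form
\[
\sum_i\lambda_if_i+\sum_{i\le l}c_{il}x^{v_{il}}f_if_l=0,
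\]
where the $c_{il}$ are constants and each $\lambda_i$ has at most two terms. The $f_i$ are local coordinates at each solution, so $\lambda_i$ vanishes on $\Gamma$. By Lemma~\ref{L:sep}, $\lambda_i=0$. The second-order terms at a solution then give $c_{il}=0$.

The monomials of $H$ embed $T$ in $\PP^{|H|-1}$. By (G2), our elements define a linear subspace of dimension at most two, and it meets $T$ exactly in $\Gamma$. By (G3), $T$ is cut out by quadrics near each of its points. So $\Gamma$ consists of isolated points of an intersection of quadrics in a space of dimension at most two. B\'ezout's theorem gives $|\Gamma|\le4$.
\end{proof}

\subsection{Tuples without critical sets}

\begin{prop}\label{P:grid}
Let $P$ be irreducible, spanning and maximal, with $d\ge2$ and $V(P)=4$. Assume that there is no critical set and that all $g_i\ge1$. Put $J=\{j:g_j=1\}$. Then $P$ is unmixed or is a grid tuple with $t=|J|$.
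\end{prop}

\begin{proof}
Put $H=H(P)$. By Lemma~\ref{L:H}, we may take $A_j=H$ for $j\in J$. If $J=[d]$ we are done, so assume $J\ne[d]$.

For $B\subseteq\Z^d$, let $W_B$ be the space of functions on $\Gamma$ spanned by the monomials of $B$. Let $R_B$ be the kernel of $\C^B\to W_B$. For $i\notin J$ we have $g_i\in\{2,3\}$, and $A_i$ spans the three-dimensional space $H^0(C_i,\cL_i)$. Since $\Gamma\in|\cL_i|$, Lemma~\ref{L:adj} and the Riemann--Roch theorem give
\[
\dim W_H=3,\qquad \dim W_{A_i}=\dim W_{G_i}=2\quad(i\notin J).
\]

\emph{Step 1: pencils.} Call $X\subseteq\Z^d$ a \emph{pencil} if $\dim W_X=2$. By Lemma~\ref{L:sep}, any two monomials of $X$ form a basis of $W_X$ and embed $\Gamma$ in $\PP^1$. Each pencil lies in a unique maximal one, namely $\{a:x^a\in W_X\}$. Two maximal pencils with a common non-zero difference vector are translates of each other. Two pencils are \emph{similar} if their embeddings of $\Gamma$ are projectively equivalent. This means that their spaces differ by a nowhere zero factor.

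For $i\notin J$, let $X\supseteq A_i$ and $Y\supseteq G_i$ be the maximal pencils. We call $\{X,Y\}$ a \emph{cell}, and identify it with $\{X+v,Y-v\}$. Since $W_XW_Y\subseteq W_H$, the image of $\Gamma$ in $\PP^1\times\PP^1$ lies on a curve of bidegree $(1,1)$. This curve is irreducible, because both projections are injective on $\Gamma$. So $X$ and $Y$ are similar. We may regard $W_X$ and $W_Y$ as the linear forms, and $W_H=W_XW_Y$ as the quadratic forms, on one line $\PP^1\supset\Gamma$.

A function on four points whose products with all linear forms are quadratic forms is itself linear. So $Y=\{b:x^bW_X\subseteq W_H\}$, and symmetrically for $X$. Thus either member of a cell determines the cell.

Distinct similar cells have disjoint sums $X+Y$ and $X'+Y'$. Indeed, their identifications of $W_H$ with the quadratic forms agree up to a scalar. A common point therefore gives two factorizations of one quadratic form. After renaming, some $a\in X$ and $a'\in X'$ give proportional linear forms. Then $x^{-a}W_X=x^{-a'}W_{X'}$, so $X-a=X'-a'$ and the cells coincide.

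\emph{Step 2: linear relations.} Let $\widehat H$ be the union of $H$ and the sums of all cells. Let $\cK\subseteq\C^{\widehat H}$ be spanned by the $f_j$, $j\in J$, and by the spaces $R_X\C^Y+\C^XR_Y$ of all cells. Modulo $\cK$, every monomial in the cell of $i$ is a combination of monomials of $A_i+G_i\subseteq H$. By Lemma~\ref{L:adj}(c),
\begin{equation}\label{E:three}
\C^{\widehat H}/\cK\cong W_H .
\end{equation}

\emph{Step 3: the case where $J=\emptyset$ and all cells are similar.} Here \eqref{E:three} splits as a direct sum over the cells and the remaining points of $\widehat H$. Each cell contributes dimension at least three. If $Y$ is not a translate of $X$, then $X\times Y\to X+Y$ is bijective and the cell contributes $W_X\otimes W_Y$, of dimension four. So there is only one cell, and its members are translates. Hence suitable translates of all $A_i$ have a union $B$ that is a pencil.

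Embed $T$ in $\PP^{|B|-1}$ by the monomials of $B$. Then $\Gamma$ is collinear. The triples $(f,x,x')$, where $x,x'$ solve $f$ and are separated by each $A_i$, form a vector bundle over an open subset of $T^2$. By Lemma~\ref{L:sep} it dominates the space of systems. So the line through $\Gamma$ is a generic secant of $T$.

This secant meets $T$ in at least four points. By the trisecant lemma \cite[Chapter~III]{ACGH}, $T$ has codimension at most one. The codimension is not zero, since $V(P)>1$. So the secant is a generic line, and it meets $T$ in $\Vol(\conv B)$ points. These points are solutions, because the $f_i$ are linear forms vanishing on the line. Thus $\Vol(\conv B)=4$, and $P$ is unmixed by maximality.

\emph{Step 4: in all other cases the cells are grids.} Let $X$ be a member of a cell. There is now an index $k$ such that $A_k$ is not a pencil similar to $X$. We claim that $R_X$ vanishes on $C_k$.

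Take $\varphi\in R_X$ and $h\in\C^{A_k}$. Replace $f_k$ by $f_k+\varepsilon h$, and extend $\varphi$ to a family $\varphi_\varepsilon\in\C^X$ vanishing on the moving solutions. Differentiating gives $\dot\varphi=\lambda h$ on $\Gamma$, where $\lambda=d\varphi/df_k$ is computed along $C_k$. Hence $\lambda W_{A_k}\subseteq W_X$.

Suppose $\lambda\ne0$. A non-zero element of $W_X$ has at most one zero, so the same holds for $\lambda$. By Lemma~\ref{L:sep}, $\dim\lambda W_{A_k}\ge2$, so $\lambda W_{A_k}=W_X$. Then $\lambda$ has no zero and $A_k$ is a pencil similar to $X$, a contradiction. So $\lambda=0$ and $\dot\varphi\in R_X$. Therefore $R_X$ does not depend on $f_k$, which proves the claim.

Suppose $|X|\ge3$, and take three points $B\subseteq X$. They are not collinear, since otherwise a non-constant monomial would be constant on $C_k$. Choose a minimal $I\subseteq[d]\setminus\{k\}$ with $\dim(P_I+\conv B)\le|I|+1$. Then $I\ne\emptyset$, and $B$ together with the $A_l$, $l\in I$, forms an irreducible tuple in the lattice spanned by their differences.

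In the torus of that lattice, the $f_l$ with $l\in I$ define an irreducible curve dominated by $C_k$. On this curve $B$ spans only two dimensions. So the zeros of a generic element of $\C^B$ lie in one fiber of a monomial. By Lemma~\ref{L:sep}, this tuple has mixed volume $1$.

By Theorem~\ref{T:EG}, the set $B$ and translates of the $A_l$ lie in an affinely independent set $\Sigma$ with $|I|+2$ points. The $f_l$ define a line in $\PP^{|I|+1}$, so $\Sigma$ is a pencil and $\Sigma\subseteq X$. By the claim and Lemma~\ref{L:closed}, $A_l=\Sigma=X$ for $l\in I$.

So $X$ is affinely independent and occurs $|X|-2$ times among the $A_i$, and these equations span $R_X$. It cannot occur more often, by irreducibility. If $j\in J$, we can take $k=j$ for all cells, and Lemma~\ref{L:closed} gives $\widehat H=H$. This proves (G1) for $\widehat H$. The space $R_X\C^Y+\C^XR_Y$ has dimension at most the weight of the grid, so \eqref{E:three} gives (G2).

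\emph{Step 5: condition (G3).} Let $\Pi\subset\PP^{|\widehat H|-1}$ be the plane defined by $\cK$. Let $T_1\supseteq T$ be the connected torus defined by the relations $z_{a+b}z_{a'+b'}=z_{a+b'}z_{a'+b}$ within the grids. On $T_1$, the coordinates of a grid factor as $z_{a+b}=\xi_a\eta_b$, with $\eta=\xi$ in the symmetric case. So $\Pi\cap T_1$ is cut out in $T_1$ by $d$ equations, and it contains $\Gamma$.

On $\Pi$, the relations of a grid define the conic parametrized by its line $\PP^1$ from Step 1. Grids that are not similar give different conics. If two such grids exist, then $\Pi\cap T_1$ is finite. Hence $\dim T_1=d$, and (G3) holds.

Otherwise the grids are disjoint, they give the same conic, and $t\ge1$. The spaces $R_X\C^Y+\C^XR_Y$ define a space $\PP^{t+2}$ in which $\Pi$ is a generic plane. Two grids would give quadrics in disjoint sets of variables on this space, and hence different conics on $\Pi$. So there is one grid. By \eqref{E:three}, there are $t-1$ coordinates $\zeta$ outside it if it is not symmetric, and $t$ if it is. In both cases $\dim T_1=d+1$. Thus $T\subset T_1$ is given by an equation $\nu_+=\nu_-$, where $\nu_\pm$ are coprime monomials in the $\xi,\eta,\zeta$.

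In the non-symmetric case, fix $j\in J$. The equations other than $f_j$ turn the $\xi,\eta,\zeta$ into generic forms of bidegrees $(1,0),(0,1),(1,1)$ on $\PP^1\times\PP^1$. The equation $\nu_+=\nu_-$ defines a birational model of $C_j$, of some bidegree $(\alpha,\beta)$ with $\alpha+\beta=4$. As $g_j=1$, we get $\alpha=\beta=2$.

In the symmetric case, the $d$ equations turn the $\xi$ and $\zeta$ into generic binary forms of degrees $1$ and $2$. The zeros of $\nu_+-\nu_-$ are the four solutions, so $\nu_\pm$ have degree $4$.

In both cases each of $\nu_\pm$ is a product of two coordinates of $\PP^{|\widehat H|-1}$. This proves (G3).
\end{proof}

\subsection{Tuples with a critical set}

\begin{prop}\label{P:c}
A basic tuple of mixed volume $4$ with a critical set is as in Theorem~\ref{T:4}(c).
\end{prop}

\begin{proof}
Let $I$ be a minimal critical set and let $L$ be parallel to $P_I$. Since $d\ge3$, Corollary~\ref{C:rational} and Lemma~\ref{L:critical} show that all $g_i\ge2$. With \eqref{E:genus}, that lemma also gives $g(C^I)=1$.

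Let $F\subset L$ be the mixed fiber polytope of the other polytopes, and let $\rho$ be the equation of the projection of their zero set to $T_L$. The $P_i$, $i\in I$, together with $F$ form an irreducible tuple of mixed volume $4$. The projection of $\Gamma$ consists of four isolated solutions of $f_i=\rho=0$ $(i\in I)$. As in Proposition~\ref{P:basic}, it follows that this tuple is spanning.

Enlarge it to a maximal tuple $P'$. By \eqref{E:fiber} and the maximality of $P$, only $F$ can grow, say to $F'$. Let $l\in I$. Since $A_l$ maps $C_l$ birationally, $C_l$ is birational to a component of the curve $f_i=\rho=0$ $(i\in I\setminus\{l\})$. This curve is a specialization of the curve $C_l'$ of $P'$, so $g(C_l')\ge g_l\ge2$.

We show that $P'$ has no critical set. By the minimality of $I$, every critical set of $P'$ contains the index of $F'$. By Lemma~\ref{L:H}, we may take $F'=\conv H(P')$. Suppose that $F'$ and the $P_i$ with $i\in I'\subset I$ form a critical set, with sum parallel to $L'$. Then $\dim L'=|I'|+2$ and $|I'|\le|I|-2$. Choose $l\in I\setminus I'$ and put $M=I\setminus(I'\cup\{l\})$. Since $H(P')$ embeds $C'_l$, the projections of the $P_i$, $i\in M$, to $L/L'$ have mixed volume $1$.

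Let $U$ be parallel to $P_{[d]\setminus I}$. We have $U+L=\R^d$, and $U\cap L\subseteq L'$ by Section~\ref{S:mv}. Hence $I''=I'\cup([d]\setminus I)$ is tight in $P$, with sum parallel to $U+L'$. So the image of $C_l$ in $T_{L'}$ is that of $C^{I''}$, and it does not depend on the $f_i$, $i\in M$. Over a generic point of this image, those equations have just one solution in $T_L$. The monomials in $L$ generate the function field of $C_l$, so those in $L'$ do too. Lemma~\ref{L:elim}, applied to $l$ and $I''$, shows that $P$ is eliminable, a contradiction.

So Proposition~\ref{P:grid} applies to $P'$. Its curves do not all have the same genus, so it is not unmixed. Hence it is a grid tuple with $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:4}]
By Proposition~\ref{P:basic}, we may assume that the tuple is basic. If $d=1$, it is $[0,4]$. If some $g_j=0$, it is $(2\Delta_2,2\Delta_2)$ by Corollary~\ref{C:rational}. Otherwise Proposition~\ref{P:grid} or Proposition~\ref{P:c} applies. The converse follows from Propositions \ref{P:ext} and \ref{P:gridbound} and from \eqref{E:fiber}.
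\end{proof}

\section{The case of full-dimensional polytopes}

We prove Theorem~\ref{T:full}. Let $P$ be a maximal tuple of $d$-dimensional polytopes with $d\ge3$. By Theorem~\ref{T:EG}, we may assume $2\le m\le4$. Every tight set has $d-1$ elements, so there is no critical set. Until Section~\ref{S:end} we assume that $P$ is spanning.

\subsection{All curves have positive genus}\label{S:S}
By \eqref{E:genus}, Lemma~\ref{L:H} and Proposition~\ref{P:grid}, either $P$ is unmixed, or $m=4$ and $P$ is a grid tuple containing $d-1$ copies of a simplex $\conv X$. In the second case the remaining polytope must be $P_d=\conv H$, and $g_d=1$.

Take two points $Y_0\subseteq Y$. Both $X$ and $Y_0$ have degree at least two on the elliptic curve $C_d$, and $X+Y_0\subseteq H$. So both have degree two, and $\Vol(\conv X)=2$. The lattice is generated by the differences of $X$ and half an alternating sum of an even number of its points. The curve $C_d$ is a double cover of a line, with one ramification point for each of them. So there are four, and $\conv X\cong S$.

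Let $p_0,\dots,p_3$ be the ramification points. The divisors of monomials are generated by the differences of boundary fibers of the cover and by $p_0+p_1-p_2-p_3$. So the monomial of degree two given by $Y_0$ has as divisor either a difference of two fibers or, up to symmetry, $p_0+p_1-p_2-p_3$. By Lemma~\ref{L:closed}, $H$ consists of all monomials of the class $[X]+[Y_0]$.

In the first case $P_d=2S$. In the second, these monomials correspond to the divisors $p_0+p_1+D$ and $p_2+p_3+D$, where $D$ is a boundary fiber. So $H=X+Y_0$, which is the tuple (3).

\subsection{Some curve is rational}
Let $g_d=0$ and apply Proposition~\ref{P:rational}. In case (ii), every variable occurs in every $A_i$. So $\omega_1\le k_i$ for all $i$, and $k_d\le2$. If $\omega_1=1$, we get a tuple from (1). If $\omega_1=2$, then $k_{d-1}>\omega_{d-1}$. This forces all $k_i=2$, and $P$ is unmixed.

In case (i) we have $I=\emptyset$, and we use the proof of Lemma~\ref{L:elim}. The polytopes $P_1,\dots,P_{d-1}$ project onto $\Delta_{d-1}$ along $e_1$, and $x_1$ is a coordinate on $C_d$. The set $\cR_d$ consists of two vectors for $x_1=0,\infty$, with first coordinates $\pm1$, and of those facet normals of $\R\times\Delta_{d-1}$ for which $\mu_s$ is not a monomial.

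By Lemma~\ref{L:closed}, after a shearing we have $P_l=\Lambda_h+[0,\alpha_le_1]$ for $l<d$. We may assume $\min\alpha_l=0$ and $h_0\ge h_1\ge\cdots$, with $h_0>0$. The minor $\mu_s$ has Newton polytope $[0,n_s]$, where
\begin{equation}\label{E:ns}
n_s=\sum_{l<d}\alpha_l+\sum_{s'\ne s}h_{s'} .
\end{equation}
By maximality, $A_d$ consists of all $(a,b)$ with $b_s\ge0$, $\sum b_s=r$ and $0\le a\le m-\sum b_sn_s$. Each $b_s$ takes both the value zero and a positive value on $A_d$.

If $r=1$, all $d$ polytopes have the form $\Lambda_h+[0,\alpha_ie_1]$. Renormalize so that the least of all $d$ numbers $\alpha_i$ is $0$. Then $h\ne0$ and $m=\sum h_s+\sum\alpha_i$. For $\alpha=0$ the tuple is unmixed. The other pairs are those in (2), together with $(1;m-1)$ and $(2;2)$. The last two are properly contained in tuples from (1).

If $r\ge2$, a point with $b_0=0$ gives $rn_1\le m$, so $n_1\le2$. A point with $a>0$ gives $n_0\le1$. By \eqref{E:ns}, five cases remain. When $n_1=2$ we must have $r=2$ and $m=4$.
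\begin{itemize}
\item If $h=(1)$ and $\alpha=0$, then $P=(\Delta_d,\dots,\Delta_d,m\Delta_d)$.
\item If $h=(2)$ and $\alpha=0$, then $P_d=2\Lambda_h$.
\item If $h=(1,1)$ and $\alpha=0$, put $c=\sum_{s\ge2}b_s$. The conditions become $0\le a\le m-r-c$ and $0\le b_1\le r-c$. Either $r=m-r=2$ and $P_d=2\Lambda_h$, or $m-r=1$. In the latter case, exchanging $a$ and $b_1$ leads back to $r=1$.
\item If $h=(2,1)$ and $\alpha=0$, then $P_d=\conv(0,2e_1,2e_2,e_3,\dots,e_d)$. This has volume $4$ and properly contains $\Lambda_h$, so $P$ is not maximal.
\item If $h=(1)$ and $\alpha=(1)$, then $P_d=2\Delta_d$. So $P$ is properly contained in $(\Delta_d,\dots,\Delta_d,2\Delta_d,2\Delta_d)$ and is not maximal.
\end{itemize}

\subsection{Completion of the proof}\label{S:end}
If $P$ is not spanning, it is a maximal tuple of mixed volume $1$ or $2$ in the sublattice it spans. By the above it is unmixed, or it is $(Q,\dots,Q,2Q)$ for a simplex $Q$ of volume $2$. So the list is complete.

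The listed tuples have the stated mixed volumes by multilinearity. By the formula for $\deg_j$, a tuple is maximal if each $A_j$ is cut out in $\Z^d$ by the inequalities with normals in $\cR_j$. In (0) and (1), the set $\cR_j$ consists of the common facet normals. In (3), every $\cR_j$ contains the facet normals of $S$, and the last polytope was treated in Section~\ref{S:S}.

In (2), the set $\cR_j$ contains the normals of the top and bottom facets. By \eqref{E:ns}, it contains the normal of $b_s\ge0$ whenever $m-\alpha_j-h_s>0$. This fails only for $(2;1)$ and $(3;1)$, with $s=0$ and $\alpha_j=1$. There the inequalities $0\le a\le h_0b_0+1$ force $b_0\ge0$ at lattice points. Hence all listed tuples are maximal.

Finally, the prisms $\Lambda_h$ in (2) are distinguished by their volumes and numbers of vertices. Two different tuples of the list differ either in their polytope of least volume or in their multiset of volumes. So they are inequivalent, and counting them gives the table. \qed

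\begin{thebibliography}{ACGH85}

\bibitem[ABS20]{ABS20} G.~Averkov, C.~Borger, I.~Soprunov, \emph{Inequalities between mixed volumes of convex bodies: volume bounds for the Minkowski sum}, Mathematika 66 (2020); arXiv:2002.03065.

\bibitem[ABS21]{ABS} G.~Averkov, C.~Borger, I.~Soprunov, \emph{Classification of triples of lattice polytopes with a given mixed volume}, Discrete Comput. Geom. 66 (2021); arXiv:1902.00891.

\bibitem[ACGH85]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[BB96]{BB} V.~Batyrev, L.~Borisov, \emph{On Calabi--Yau complete intersections in toric varieties}, in: Higher-dimensional complex varieties, de Gruyter, 1996; arXiv:alg-geom/9412017.

\bibitem[BN07]{BN} V.~Batyrev, B.~Nill, \emph{Multiples of lattice polytopes without interior lattice points}, Mosc. Math. J. 7 (2007).

\bibitem[Ber75]{Ber} D.~N.~Bernstein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975).

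\bibitem[BR91]{BR} R.~Brualdi, H.~Ryser, \emph{Combinatorial matrix theory}, Cambridge University Press, 1991.

\bibitem[CE96]{CE} G.~Casnati, T.~Ekedahl, \emph{Covers of algebraic varieties I}, J. Algebraic Geom. 5 (1996).

\bibitem[CLS11]{CLS} D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties}, American Mathematical Society, 2011.

\bibitem[Est19]{Est} A.~Esterov, \emph{Galois theory for general systems of polynomial equations}, Compos. Math. 155 (2019); arXiv:1801.08260.

\bibitem[EG15]{EG15} A.~Esterov, G.~Gusev, \emph{Systems of equations with a single solution}, J. Symbolic Comput. 68 (2015); arXiv:1211.6763.

\bibitem[EG16]{EG16} A.~Esterov, G.~Gusev, \emph{Multivariate Abel--Ruffini}, Math. Ann. 365 (2016); arXiv:1405.1252.

\bibitem[EK08]{EK} A.~Esterov, A.~Khovanskii, \emph{Elimination theory and Newton polytopes}, Funct. Anal. Other Math. 2 (2008); arXiv:math/0611107.

\bibitem[HT20]{HT} T.~Hibi, A.~Tsuchiya, \emph{Classification of lattice polytopes with small volumes}, J. Comb. 11 (2020); arXiv:1708.00413.

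\bibitem[Kho78]{Kho78} A.~Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978).

\bibitem[Kho16]{Kho16} A.~Khovanskii, \emph{Newton polytopes and irreducible components of complete intersections}, Izv. Math. 80 (2016).

\bibitem[Sch14]{Sch} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
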